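\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fr}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of geodesics that are products]{Rigidity of homogeneous metrics whose geodesics are products of one-parameter subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

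\begin{abstract}
We determine all left-invariant pseudo-Riemannian metrics on compact Lie groups whose geodesics have the form $\exp(tX)\exp(tY)$. On a simple group, the Riemannian ones are exactly the naturally reductive metrics. For groups whose simple factors have rank one we obtain the classification for any number of exponential factors. Both results rest on a structure theorem that holds for every homogeneous space $G/H$ with $G$ compact and for any number of factors: the dual metric is a signed sum of Poisson commuting primitive pieces, each supported on an intermediate subalgebra, and the Laplace eigenvalues are values of one quadratic polynomial on a lattice. No additional symmetry of the metric is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The homogeneous metrics with elementary geodesics that appear in the literature are typically built from subgroups. Souris \cite{So} proved that a series $H\subset H_1\subset\cdots\subset H_{N-1}\subset G$ gives an $N$-parameter family of invariant metrics on $G/H$ whose geodesics through the origin are
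\begin{equation}\label{prod}
\gamma(t)=\exp(tX_1)\cdots\exp(tX_N)H,\qquad X_i\in\fr g .
\end{equation}
The case $N=2$ goes back to Dohira \cite{Do} and to Arvanitoyeorgos and Souris \cite{ArSo}, who called such spaces \emph{two-step geodesic orbit spaces}; see the survey \cite{Arv}. The corresponding Euler equations were studied by Bogoyavlenskii \cite{Bo} and in \cite{JSV}, and for systems of classical spins in \cite{StSc}. These works give sufficient conditions. They leave open the question, raised in the introduction of \cite{So}, of which features of a metric are responsible for the form of its geodesics.

In this paper we go in the opposite direction: we assume (\ref{prod}) and recover the subgroups. The difficulty is that the vectors $X_i$ may depend on the geodesic in an arbitrary way, and that the factors need not be related to any isometry beyond the given action of $G$. We take $G$ compact, fix an $\Ad$-invariant inner product $\langle\ ,\ \rangle$ on $\fr g$, and write $\mu(X,Y)=\langle A_\mu X,Y\rangle$. Our central classification result is the following.

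\begin{theorem}\label{intro1}
Let $\mu$ be a left-invariant pseudo-Riemannian metric on a compact connected Lie group $G$. Every geodesic through $e$ has the form $\exp(tX)\exp(tY)$ if and only if there is a subalgebra $\fr k\subseteq\fr g$ such that
\[
A_\mu^{-1}=B'+B'',
\]
where $B',B''$ are symmetric, $B'$ commutes with $\ad\fr g$, and $B''$ commutes with $\ad\fr k$ and vanishes on $\fr k^\perp$. In particular, if $G$ is simple and $\mu$ is Riemannian, this happens if and only if $\mu$ is naturally reductive.
\end{theorem}

The last assertion follows from the first, because for simple $G$ the Riemannian metrics of the stated form are precisely the naturally reductive ones, by D'Atri and Ziller \cite{DZ}. Natural reductivity was proved under the stronger hypothesis that the geodesics are orbits of isometries, for metrics arising from flag manifolds in \cite{CCW} and for $G_2$ in \cite{So2}. The case $N=1$ of (\ref{prod}), with $G$ simple and $H$ arbitrary, is classified in \cite{CCYZ}. For $G=SU(2)$, Theorem \ref{intro1} amounts to the classical fact that an asymmetric top moves by elliptic functions (compare \cite{ABI}).

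Theorem \ref{intro1} is deduced from a result that holds for all $N$ and all $H$. It can be summarised as follows.

\begin{theorem}\label{intro2}
Let $\mu$ be an invariant pseudo-Riemannian metric on $G/H$, with $G$ compact and connected. Assume that all geodesics through the origin have the form (\ref{prod}), where $N$ may depend on the geodesic. Then:

\noindent\emph{(i)} All eigenvalues of the Laplace--Beltrami operator are values of one real quadratic polynomial on a lattice $\mathbb Z^r$.

\noindent\emph{(ii)} $A_\mu^{-1}=\pm B_1\pm\cdots\pm B_s$, where the $B_a$ are positive semidefinite, Poisson commuting and primitive in the sense of Definition \ref{defprim}, and every space $\fr h+\im B_{a_1}+\cdots+\im B_{a_k}$ is a Lie subalgebra.
\end{theorem}

On a Lie group, this reduces the classification to showing that a primitive metric is bi-invariant. We prove that when $N=2$, and for every $N$ when the simple factors of $G$ have rank one (Theorem \ref{rankone}). We do not prove it for $N\geq3$ and simple factors of higher rank. In that case, and for general $H$, our result is the structure theorem and not a list of metrics.

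The proofs have two main ingredients. The first is that the frequencies of the geodesics are algebraic functions of the initial momentum. Their Galois group plays the role of a Weyl group, and the operators $B_a$ correspond to its irreducible constituents. The second is a valuation, which measures the growth of a function along a generic geodesic in imaginary time. It shows that the energy is a quadratic form in the frequencies and that the Laplacian is triangular. Both ingredients are modelled on Knop's theory of invariant collective motion \cite{Kn1,Kn2}. There the Galois group and the torus action come from the moment map of a given group, whereas here they are extracted from the geodesic flow alone.

\subsection{Structure of the paper}
Section \ref{prel} fixes the notation. Section \ref{main} states the main results in the order in which they are proved. Section \ref{torus} constructs the frequencies and the associated torus. Sections \ref{secquad} and \ref{secstruct} prove the two parts of Theorem \ref{intro2}. Section \ref{chains} specialises to Lie groups and assembles the primitive pieces into a chain. Section \ref{sectwo} proves Theorem \ref{intro1}, and Section \ref{secone} treats factors of rank one. Section \ref{examples} contains examples and states the remaining case.

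\section{Preliminaries and notation}\label{prel}

\subsection{Cometrics and the geodesic equation}
Throughout, $G$ is compact and connected, $H$ is a closed subgroup, $M=G/H$ has dimension $n$, and $\fr m=\fr h^\perp$. We write $P_{\fr k}$ for the orthogonal projection onto a subspace $\fr k\subseteq\fr g$, and identify $T^*M$ with $G\times_H\fr m$.

A \emph{cometric} is a symmetric $\Ad(H)$-equivariant operator $B:\fr m\to\fr m$, possibly singular. Its \emph{energy} is the function $E[g,x]=\frac12\langle Bx,x\rangle$. The Hamiltonian flow of $E$ is induced by the system
\begin{equation}\label{lax}
g^{-1}\dot g=Bx,\qquad \dot x=[x,Bx]
\end{equation}
on $G\times\fr m$ (see \cite{Arn} and \cite[Theorem 4.1]{So}). We denote by $\gamma_x(t)=g(t)H$ the solution with $g(0)=e$ and $x(0)=x$. For $B=A_\mu^{-1}$ this is the geodesic of $\mu$ with initial velocity $Bx$.

Two cometrics are \emph{in involution} if their energies Poisson commute. When $H=\{e\}$, the cometrics $B_1,B_2$ are in involution if and only if $\langle x,[B_1x,B_2x]\rangle=0$ for all $x$, and $B$ is bi-invariant if and only if $[x,Bx]=0$ for all $x$.

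\subsection{Algebraic functions}
Let $\cO$ be the algebra of $G$-finite complex functions on $M$, and let $\cR$ be the algebra of $G$-finite functions on $T^*M$ that are polynomial on the fibres. These are the coordinate rings of the smooth irreducible affine varieties $G_\C/H_\C$ and $T^*(G_\C/H_\C)$. Their fraction fields are denoted by $\C(M)$ and $\cK$. We have $\cR^G=\C[\fr m]^H$, with fraction field $\cK^G$. The flow (\ref{lax}) defines a derivation $D$ of $\cR$, which extends uniquely to an algebraic closure $\overline\cK$.

For each $x\in\fr m$ we extend evaluation at $[e,x]$ to a homomorphism $u\mapsto u(x)$ from the integral closure of $\cR$ in $\overline\cK$ to $\C$, and then to fractions whose denominator does not vanish. Elements that are algebraic over $\cK^G$ will be called \emph{algebraic functions of $x$}. By looking at its minimal polynomial, one sees that a non-zero algebraic function is defined and non-zero at almost every $x$. A set is \emph{non-null} if it does not have measure zero. Thus \emph{two algebraic functions that agree on a non-null set are equal}.

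\begin{definition}
A cometric is \emph{$N$-step} if $\gamma_x$ has the form (\ref{prod}) for all $x$ in a non-null subset of $\fr m$. It is \emph{trigonometric} if, for all $x$ in a non-null subset and all $f\in\cO$, the function $f\circ\gamma_x$ is a finite sum $\sum a_je^{i\omega_jt}$ with $\omega_j\in\R$.
\end{definition}

Along a curve (\ref{prod}) every $f\in\cO$ is such a sum. So $N$-step cometrics, and the cometrics in Theorem \ref{intro2}, are trigonometric.

\subsection{Normalisers}\label{normal}
The normaliser of a subalgebra $\fr s\subseteq\fr g$ is the orthogonal direct sum of two ideals, namely $[\fr s,\fr s]$ and the centraliser of $\fr s$. Hence the projection of the normaliser onto $[\fr s,\fr s]$ is a homomorphism, and it does not change the action of an element on $\fr s$.

\section{Main results}\label{main}

\subsection{Frequencies and the spectrum}
Let $B$ be trigonometric. We will see in Lemma \ref{minpol} that, for $f\in\cO$ and almost every $x$,
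\[
f(\gamma_x(t))=\sum_\lambda a_\lambda(x)e^{t\lambda(x)},
\]
where the $\lambda$ are algebraic functions of $x$ with imaginary values. We call them the \emph{frequencies} of $B$.

\begin{definition}\label{defprim}
Let $\Lambda$ be the additive group generated by the frequencies, and let $\cV$ be their real span. The Galois group of $\cK^G$ acts on both. A non-zero, positive semidefinite, trigonometric cometric is \emph{primitive} if $\cV$ is an irreducible real representation of this group.
\end{definition}

For the cometric $\mathrm{Id}$ on a semisimple group, the frequencies are the eigenvalues of $x$ in the representations of $G$. The space $\cV$ is then dual to a Cartan subalgebra, and the Galois group acts through the Weyl group. So $\mathrm{Id}$ is primitive exactly when $G$ is simple.

\begin{theorem}\label{quad}
Let $B=A_\mu^{-1}$ be trigonometric. Then $\Lambda$ is finitely generated, and there is a non-degenerate, Galois-invariant, real symmetric bilinear form $h$ on $\cV$ with the following properties.

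\noindent\emph{(i)} For every $h$-orthogonal basis $(v_i)$ of $\cV$, the energy is $E=\frac12\sum_iv_i^2/h(v_i,v_i)$.

\noindent\emph{(ii)} There is $\kappa\in\frac12\Lambda$ such that every eigenvalue of the Laplace--Beltrami operator $\Delta$ of $\mu$ has the form $h(\nu,\nu+\kappa)$ with $\nu\in\Lambda$.
\end{theorem}

\subsection{The structure theorem}

\begin{theorem}\label{struct}
Let $B=A_\mu^{-1}$ be trigonometric. Then $B=\sum_{a=1}^s\epsilon_aB_a$, where $\epsilon_a=\pm1$ and the $B_a$ are primitive cometrics in involution. Moreover:

\noindent\emph{(i)} For every $S\subseteq\{1,\dots,s\}$, the space $\fr h+\sum_{a\in S}\im B_a$ is a subalgebra of $\fr g$.

\noindent\emph{(ii)} Every real linear combination of the $B_a$ is trigonometric, and it is $N$-step if $B$ is $N$-step.
\end{theorem}

\subsection{Classification on compact Lie groups}
The next theorem is the complete statement of Theorem \ref{intro1}.

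\begin{theorem}\label{two}
For a left-invariant pseudo-Riemannian metric $\mu$ on $G$, with $B=A_\mu^{-1}$, the following are equivalent.

\noindent\emph{(i)} $B$ is $2$-step.

\noindent\emph{(ii)} Every geodesic through $e$ has the form $\exp(tX)\exp(tY)$.

\noindent\emph{(iii)} $B=B'+B''$, with $B',B''$ as in Theorem \ref{intro1}.

\noindent In that case $\gamma_x(t)=\exp(tB'x)\exp(tB''x)$ for all $x\in\fr g$.
\end{theorem}

\begin{definition}
A \emph{Casimir chain} is a cometric $B=\sum_{a=1}^sc_aP_{\fr k_a}$ on $G$, where $c_a\in\R$, each $\fr k_a$ is a simple or one-dimensional subalgebra, and
\begin{equation}\label{order}
[\fr k_a,\fr k_b]\subseteq\fr k_a\quad\text{if}\quad a<b.
\end{equation}
\end{definition}

\begin{theorem}\label{rankone}
Assume that every simple factor of $G$ has rank one. For a left-invariant pseudo-Riemannian metric $\mu$ on $G$, with $B=A_\mu^{-1}$, the following are equivalent.

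\noindent\emph{(i)} $B$ is trigonometric.

\noindent\emph{(ii)} Every geodesic through $e$ is a finite product of one-parameter subgroups.

\noindent\emph{(iii)} $B$ is a Casimir chain.
\end{theorem}

\section{The torus of a trigonometric cometric}\label{torus}

We begin with the construction of the frequencies.

\begin{lemma}\label{minpol}
Let $B$ be trigonometric and let $U\subseteq\cO$ be a finite-dimensional $G$-stable subspace. There is a monic polynomial $m_U\in\cK^D[\tau]$ of least degree with $m_U(D)U=0$. It is separable, its coefficients lie in $\cR^G$, and its roots are homogeneous of degree one in $x$. At every $x\in\fr m$ its roots are imaginary. For almost every $x$ they are exactly the exponents that occur in the functions $f\circ\gamma_x$, $f\in U$.
\end{lemma}

\begin{proof}
Let $0\ne f\in U$ and put $w_d=\det(D^{i+j}f)_{0\le i,j\le d}\in\cR$. Suppose that, along the trajectory of a point, $f$ is a trigonometric polynomial with exactly $d$ exponents. Then $w_d$ vanishes at that point and $w_{d-1}$ does not. Some $d\ge1$ occurs on a non-null subset of $T^*M$, so $w_d=0\neq w_{d-1}$ in $\cR$.

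Now $w_d$ is the Wronskian of $f,Df,\dots,D^df$. Hence there is a monic $m_f\in\cK^D[\tau]$ of degree $d$, and none of smaller degree, with $m_f(D)f=0$. By Cramer's rule, the coefficient of $\tau^{d-j}$ lies in $\cR[w_{d-1}^{-1}]$ and is homogeneous of degree $j$. At a point of $T^*M$ where $w_{d-1}\ne0$, the polynomial $m_f$ becomes the minimal polynomial of $d/dt$ on the restriction of $f$ to the trajectory. This restriction is bounded, so the roots there are simple and imaginary. In particular $m_f$ is separable.

Therefore $f=\sum f_\lambda$, summed over the roots of $m_f$, with $Df_\lambda=\lambda f_\lambda$ and $f_\lambda\ne0$. Here $f_\lambda=\sum_{i<d}c_iD^if$ with $Dc_i=0$. Consequently $\lambda^kf_\lambda\in\sum_ic_i\cR$ for all $k$. Since $\cR$ is Noetherian, $\lambda$ is integral over $\cR$.

Let $m_U$ be the least common multiple of the $m_f$, for $f$ in a basis of $U$. Its coefficients lie in $\cR$ because $\cR$ is normal, and they are $G$-invariant by uniqueness. The assertions about the roots hold at almost every point of $T^*M$, hence at $[e,x]$ for almost every $x$ by invariance. By continuity the roots are imaginary at every $x$.
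\end{proof}

The frequencies of $B$ are, by definition, the roots of the polynomials $m_U$.

From now until the end of Section \ref{secstruct}, $B$ is trigonometric and invertible. Then $\cR$ is generated by $\cO$ and $D\cO$, since gradients generate the module of vector fields. Choose $U$ generating the algebra $\cO$. Let $\cF$ and $\cF'$ be the splitting fields of $m_U$ over $\cK$ and over $\cK^G$. As $G$ is connected, $\cK^G$ is algebraically closed in $\cK$. So the two extensions have the same Galois group $W$, and $G$ acts on $\cF$ with fixed field $\cF'$.

Put $\cF_\lambda=\{u\in\cF:Du=\lambda u\}$. Every $u\in\cR$ is a finite sum $\sum u_\lambda$ with $u_\lambda\in\cF_\lambda$, where $\lambda$ lies in the group generated by the roots of $m_U$. This group is therefore $\Lambda$, and $\Lambda$ has a finite basis $\lambda_1,\dots,\lambda_r$. Choose $0\neq z_j\in\cF_{\lambda_j}$. Monomials in the $z_j$ have distinct eigenvalues, so the $z_j$ are algebraically independent over $\cF_0$, and
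\begin{equation}\label{laurent}
\cR\subseteq\bigoplus_{\lambda\in\Lambda}\cF_\lambda=\cF_0[z_1^{\pm1},\dots,z_r^{\pm1}],\qquad\cF=\cF_0(z_1,\dots,z_r).
\end{equation}

Let $T=\Hom(\Lambda,S^1)$ and $\fr t=\Hom(\Lambda,\R)$, with $(\exp\xi)(\lambda)=e^{i\lambda(\xi)}$. For $\xi\in\fr t$, let $\partial_\xi$ be the derivation of $\cF$ that acts on $\cF_\lambda$ by the scalar $\lambda(\xi)$. The dual space $\cV^*$ is a subspace of $\fr t$. Each $x\in\fr m$ defines $\xi_x\in\cV^*$ by $\lambda(x)=i\lambda(\xi_x)$.

We call $x$ \emph{non-resonant} if $\xi_x$ is injective on $\Lambda$. Almost every $x$ is non-resonant. The components $u_\lambda$ are obtained from $u$ by Lagrange interpolation, so their denominators are products of elements of $\Lambda$. They can therefore be evaluated at every non-resonant $x$.

\begin{lemma}\label{orbit}
Let $x$ be non-resonant. There is a smooth map $\Phi_x:T\to T^*M$ with
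\[
u(\Phi_x(\zeta))=\sum_\lambda u_\lambda(x)\zeta(\lambda)\qquad\text{for all }u\in\cR.
\]
Let $\Gamma_x:T\to M$ be its projection. Then $\gamma_x(t)=\Gamma_x(\exp t\xi_x)$. If $\gamma_x$ has the form (\ref{prod}), there are linear maps $\chi_j:\fr t\to\fr g$, each with abelian image, such that
\[
\Gamma_x(\exp\xi)=\exp(\chi_1\xi)\cdots\exp(\chi_N\xi)H\qquad\text{for all }\xi\in\fr t.
\]
\end{lemma}

\begin{proof}
For $\zeta=\exp t\xi_x$ the formula describes the trajectory of $[e,x]$, as one sees from the Taylor series in $t$. These $\zeta$ are dense in $T$. Generators of $\cR$ embed $T^*M$ as a closed submanifold of a vector space, so the formula defines a point of $T^*M$ for every $\zeta$.

For the last assertion, let $S$ be the closure of the one-parameter subgroup $(\exp tX_1,\dots,\exp tX_N,\exp t\xi_x)$ in $G^N\times T$. It is a torus that maps onto $T$. By continuity, $\Gamma_x(\zeta)=g_1\cdots g_NH$ for all $(g_1,\dots,g_N,\zeta)\in S$. Now take a linear section of $\operatorname{Lie}(S)\to\fr t$.
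\end{proof}

\section{Proof of Theorem \ref{quad}}\label{secquad}

\subsection{Action variables}
Let $(c_k)$ be a transcendence basis of $\cF_0$ over $\C$. The forms $d\log z_j$ and $dc_k$ are a basis of the K\"ahler differentials of $\cF$. We say that a one-form has \emph{weight} $\lambda$ if its coefficients in this basis lie in $\cF_\lambda$. The Lie derivative $L_D$ preserves each weight, and $L_D-\lambda$ is nilpotent on forms of weight $\lambda$, because $L_D\,d\log z_j=d\lambda_j$ and $L_D\,dc_k=0$.

By (\ref{laurent}), the Liouville form $\theta$ is a finite sum of forms of pure weight. Since $L_D\theta=dE$, we have $L_D^2\theta=0$. Hence $\theta$ has weight zero.

Put $\partial_j=z_j\partial/\partial z_j$ and $I_j=\theta(\partial_j)\in\cF_0$. As $L_{\partial_j}\theta=0$, the derivation $\partial_j$ is the Hamiltonian vector field of $I_j$. So the $I_j$ are algebraically independent. Since $D=\sum\lambda_j\partial_j$, we also have
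\begin{equation}\label{dE}
dE=\sum_j\lambda_j\,dI_j .
\end{equation}
The element $I=\sum\lambda_j\otimes I_j$ of $\Lambda\otimes_{\mathbb Z}\cF_0$ does not depend on the basis of $\Lambda$, and it is fixed by the diagonal action of $W$.

\subsection{The valuation}
Fix an \emph{order}, that is, an element $\xi\in\fr t$ that is injective on $\Lambda$. We order $\Lambda$ by the values $\lambda(\xi)$. For a non-zero Laurent polynomial $u=\sum u_\lambda$, let $\deg u$ be the largest $\lambda$ with $u_\lambda\ne0$, and let $\ini u$ be that component. Both maps extend multiplicatively to $\cF\setminus\{0\}$. The degree of a one-form is the largest degree of its coefficients. We write $\equiv$ for equality modulo terms of negative degree. The operator $d$ does not raise degrees, so $d\log u\equiv d\log\ini u$.

\begin{prop}\label{val}
There is a complex symmetric bilinear form $h$ on $\Lambda\otimes\C$ such that $E=\frac12h(I,I)$. For every order there is $\kappa\in\frac12\Lambda$ such that
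\begin{equation}\label{lap}
\Delta f/f\equiv q(\deg f),\qquad q(\nu):=h(\nu,\nu+\kappa),
\end{equation}
for all non-zero $f\in\C(M)$.
\end{prop}

\begin{proof}
Let $\mathcal E\subseteq\cF$ be the field generated by the elements $\ini f$, $f\in\cO$. Elements with algebraically independent initial terms are algebraically independent, so $\mathcal E$ has transcendence degree at most $n$. Likewise, homogeneous elements that are algebraically independent over $\mathcal E$ are so over $\C(M)$: take the part of top degree in a relation. Hence $\cF$ has transcendence degree at most $n$ over $\mathcal E$. As $\cF$ has transcendence degree $2n$, that of $\mathcal E$ is exactly $n$.

Choose $f_1,\dots,f_n\in\cO$ whose initial terms are a transcendence basis of $\mathcal E$. The forms $d\log\ini f_j$ have weight zero and are linearly independent over $\cF$. Therefore
\begin{equation}\label{maxdeg}
\deg\sum_jb_j\,d\log f_j=\max_j\deg b_j\qquad\text{for all }b_j\in\cF .
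\end{equation}

Write $\theta=\sum y_j\,d\log f_j$. By (\ref{maxdeg}) we have $\deg y_j\le0$, so $y_j\equiv\bar y_j$ for some $\bar y_j\in\cF_0$. Since $\theta$ has weight zero,
\begin{equation}\label{thetabar}
\theta=\sum_j\bar y_j\,d\log\ini f_j,\qquad I=\sum_j\deg f_j\otimes\bar y_j .
\end{equation}
As $(d\theta)^n\ne0$, the $2n$ elements $\bar y_j,\ini f_j$ are algebraically independent. So the $\bar y_j$ are algebraically independent over $\mathcal E$.

We have $2E=\sum g_{ij}y_iy_j$, where $g_{ij}=\mu^{-1}(d\log f_i,d\log f_j)\in\C(M)$. By the independence of the $\bar y_j$, the terms of top degree in this sum do not cancel. Since $E\in\cF_0$, it follows that $\deg g_{ij}\le0$ and
\[
2E=\sum\bar g_{ij}\bar y_i\bar y_j,\qquad g_{ij}\equiv\bar g_{ij}\in\mathcal E\cap\cF_0.
\]
By (\ref{thetabar}), the $I_k$ are independent linear forms in the $\bar y_j$ with constant coefficients. Complete them to a basis of such forms. By (\ref{dE}), every derivation of $\cF$ that kills the $I_k$ kills $E$. Apply this to the derivatives along the remaining basis forms, and to the derivations of $\mathcal E$ extended by zero on the $\bar y_j$. We find that $E=\frac12h(I,I)$ for a constant form $h$, and thus
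\begin{equation}\label{gij}
g_{ij}\equiv h(\deg f_i,\deg f_j).
\end{equation}
The form $h$ does not depend on the order, because the $I_k$ are algebraically independent.

Let $\delta_j=f_j\partial/\partial f_j$, acting on $\C(M)$. For $0\ne f\in\C(M)$ we have $d\log f=\sum(\delta_jf/f)\,d\log f_j$. So (\ref{maxdeg}) and contraction with the $\partial_k$ give
\begin{equation}\label{delta}
\deg\delta_jf\le\deg f,\qquad\sum_j\deg f_j\otimes(\delta_jf/f)\equiv\deg f\otimes1 .
\end{equation}
By (\ref{gij}) and (\ref{delta}), $\mu^{-1}(d\log f,d\log f')\equiv h(\deg f,\deg f')$ for all non-zero $f,f'$. In particular $\nabla\log f=\sum b_j\delta_j$, where each $b_j$ is congruent to a constant. Then $\delta_jb_j\equiv0$ by (\ref{delta}). With $\varphi=\det(g_{ij})$, the coordinate formula for the Laplacian reads
\[
\Delta f/f=\mu^{-1}(d\log f,d\log f)+\sum_j\delta_jb_j-\tfrac12\mu^{-1}(d\log f,d\log\varphi).
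\]
This gives (\ref{lap}) with $\kappa=-\frac12\deg\varphi$.
\end{proof}

\subsection{Conclusion of the proof}
By (\ref{lap}), $\Delta$ preserves the filtration of $\cO$ by degree and acts by $q(\nu)$ on the graded piece of degree $\nu$. The isotypic components of $\cO$ are finite-dimensional, and $\Delta$ is self-adjoint on them. So $q(\deg f)$ is real for every non-zero $f\in\cO$. Applying this to the powers of $f$ shows that $h(\deg f,\deg f)$ is real. The degrees form a semigroup, which spans $\Lambda\otimes\R$ by (\ref{thetabar}). Hence $h$ is real. It is $W$-invariant because $E$ and $I$ are.

Equation (\ref{dE}) now says that $\lambda=h(\lambda,I)$ in $\cF_0$, for every $\lambda\in\Lambda$. Therefore the kernel of $h$ is the kernel of the natural map $\Lambda\otimes\R\to\cV$. So $h$ descends to a non-degenerate form on $\cV$, and $E=\frac12h(I,I)$ becomes the formula in (i). Every eigenspace of $\Delta$ contains a non-zero $f\in\cO$, and (\ref{lap}) gives (ii).\qed

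\medskip
We record a consequence of the identity $v=h(v,I)$, for $v\in\cV$:
\begin{equation}\label{ham}
\text{the Hamiltonian vector field of $v$ acts on $\cF_\lambda$ by the scalar $h(v,\lambda)$.}
\end{equation}

\section{Proof of Theorem \ref{struct}}\label{secstruct}

Diagonalise $h$ with respect to a $W$-invariant inner product. This gives an $h$-orthogonal decomposition $\cV=\cV_1\oplus\cdots\oplus\cV_s$ into irreducible $W$-modules, on each of which $h$ is definite. Let $(v_i)$ be an $h$-orthogonal basis of $\cV_a$, and put
\[
E_a=-\tfrac12\sum_iv_i^2/|h(v_i,v_i)|.
\]
This function is $W$-invariant, $G$-invariant, integral over $\cR$ and homogeneous of degree two. So it is an $H$-invariant quadratic form on $\fr m$. As the $v_i$ take imaginary values, $E_a$ is the energy of a non-zero positive semidefinite cometric $B_a$. Theorem \ref{quad}(i) gives $B=\sum\epsilon_aB_a$.

By (\ref{ham}), the Hamiltonian vector field of $\epsilon_aE_a$ acts on $\cF_\lambda$ as multiplication by the $\cV_a$-component $\lambda^a$ of $\lambda$. It kills $\cF_0$, so the $B_a$ are in involution. For non-resonant $x$, define $\xi_x^a\in\fr t$ by $\lambda(\xi_x^a)=\epsilon_a\lambda^a(\xi_x)$. Differentiating the formula for $\Phi_x$ shows that, for all $\zeta\in T$ and $c_a\in\R$,
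\begin{equation}\label{traj}
t\mapsto\Phi_x\Big(\zeta\exp t\sum_ac_a\xi^a_x\Big)\quad\text{is a trajectory of}\quad\sum_ac_aB_a .
\end{equation}
Together with Lemma \ref{orbit}, this proves (ii). The frequencies of $B_a$ are the $\cV_a$-components of those of $B$. They span $\cV_a$, so $B_a$ is primitive.

It remains to prove (i). Put $C=\sum_{a\in S}B_a$, so that $\im C=\sum_{a\in S}\im B_a$, and let $D_C$ be the corresponding derivation. Let $x\in\ker C$. Then $E_a(x)=0$ for $a\in S$, so every element of these $\cV_a$ vanishes at $x$. The point $[e,x]$ is a zero of $D_C$. Let $\fr M\subseteq\cR$ be its maximal ideal.

An element $u\in\fr M$ is killed by $\prod_\lambda\big(D_C-\sum_{a\in S}\epsilon_a\lambda^a\big)$, where $\lambda$ runs over a suitable finite $W$-stable subset of $\Lambda$. This is a monic polynomial in $D_C$ whose other coefficients lie in $\fr M$. Hence $D_C^ku\in\fr M^2$ for some $k$. In other words, the linearisation of $D_C$ at $[e,x]$ is nilpotent.

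The linearisation of (\ref{lax}) at $(e,x)\in G\times\fr m$ is $(Y,y)\mapsto(Cy,[x,Cy])$. It vanishes along the $H$-orbit and is nilpotent on the quotient, so it is nilpotent. Therefore $C^{1/2}P_{\fr m}\ad(x)C^{1/2}$ is nilpotent. This operator is skew-symmetric, so it is zero. Thus $[\im C,\im C]$ is orthogonal to every $x\in\ker C$, that is, it lies in $\fr h+\im C$. Finally, $[\fr h,\im C]\subseteq\im C$ by equivariance.\qed

\section{Casimir chains}\label{chains}

From now on $H=\{e\}$. We first give the geodesics of a Casimir chain. The formula is a variant of that in \cite{So}; see also \cite{Bo,StSc}.

\begin{prop}\label{formula}
If $B=\sum c_aP_{\fr k_a}$ is a Casimir chain, then
\[
\gamma_x(t)=\exp(tc_1P_{\fr k_1}x)\cdots\exp(tc_sP_{\fr k_s}x).
\]
If $B=B'+B''$ is as in Theorem \ref{intro1}, then $\gamma_x(t)=\exp(tB'x)\exp(tB''x)$.
\end{prop}

\begin{proof}
Write $x_a=P_{\fr k_a}x$. For $b\ge a$ the function $|x_a|^2$ is $\ad(\fr k_b)$-invariant, so its flow conserves $x_b$. Hence the flows of the $P_{\fr k_a}$ commute, and the $a$-th flow is
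\begin{equation}\label{flow}
(g,x)\mapsto\big(g\exp(tx_a),\Ad(\exp(-tx_a))x\big).
\end{equation}
Apply these flows in the order $a=1,\dots,s$. The same argument applies to the pair $B',B''$.
\end{proof}

In the rest of this section, $B=\sum\epsilon_aB_a$ is as in Theorem \ref{struct}, and $\fr k_a$ is the subalgebra $\im B_a$.

\begin{lemma}\label{reduce}
Either $\dim\fr k_a=1$, or $\fr k_a$ is semisimple and $B_a|_{\fr k_a}$ is a positive definite primitive cometric on the simply connected group with Lie algebra $\fr k_a$. In the second case this cometric is $2$-step if $B$ is.
\end{lemma}

\begin{proof}
Let $K\subseteq G$ be the connected subgroup with Lie algebra $\fr k=\fr k_a$. The curves $\gamma_x$ of $B_a$ lie in $K$. By (\ref{lax}), they are the geodesics of $B_a|_{\fr k}$ with momentum $P_{\fr k}x$.

Suppose that $\fr k$ is not semisimple. Then the closure of $K$ has a character whose differential $i\phi$ is non-zero on $\fr k$. This character is the restriction of some $f\in\cO$. For almost every $x$, the function $f\circ\gamma_x$ is a trigonometric polynomial of modulus one, so it equals $e^{it\phi(B_ax)}$. Thus the non-zero linear function $i\phi(B_ax)$ is a frequency. It is Galois-invariant, so it spans $\cV_a$. Then $E_a$ is a multiple of its square, and $\dim\fr k=1$.

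Now let $\fr k$ be semisimple. Then $K$ is closed, and its matrix coefficients are restrictions of elements of $\cO$. So $B_a|_{\fr k}$ is trigonometric on $K$. Its frequencies, composed with $P_{\fr k}$, span a non-zero Galois-stable subspace of $\cV_a$, hence all of $\cV_a$. Therefore it is primitive.

The map $\Gamma_x$ for $K$ extends to a morphism of varieties $T_\C\to K_\C$. After passing to an isogenous torus, this morphism lifts to the universal cover of $K_\C$. So the lifted cometric is trigonometric, and its frequencies have the same rational span.

Finally, a curve through $e$ with initial velocity $Z$ equals $\exp t(Z-Y)\exp tY$ if and only if $\gamma^{-1}\dot\gamma=\Ad(\exp(-tY))Z$. Suppose that this holds for $\gamma_x$, with $Y\in\fr g$. Then $Y$ normalises the subalgebra $\fr s\subseteq\fr k$ generated by the values of $\gamma_x^{-1}\dot\gamma_x$. By \S\ref{normal} we may replace $Y$ by an element of $[\fr s,\fr s]\subseteq\fr k$. With Theorem \ref{struct}(ii), this proves the last assertion.
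\end{proof}

\begin{lemma}\label{pair}
Let $\fr k_1\ne\fr k_2$ be simple or one-dimensional subalgebras. Assume that $\fr l=\fr k_1+\fr k_2$ is a subalgebra and that the projections $P_i=P_{\fr k_i}$ are in involution. Then one of $\fr k_1,\fr k_2$ normalises the other.
\end{lemma}

\begin{proof}
We have $\langle x,[P_1x,P_2x]\rangle=0$ for all $x$. If $\fr k_2=\R Z$, this says that $|P_1x|^2$ is $\ad(Z)$-invariant, so $Z$ normalises $\fr k_1$. We may therefore assume that both subalgebras are simple.

Put $\fr n_1=\fr k_1\cap\fr k_2^\perp$ and $\fr n_2=\fr k_2\cap\fr k_1^\perp$. Differentiating the identity at $x\in\fr k_2^\perp$ in a direction $v\in\fr k_2$ gives $\langle x,[P_1x,v]\rangle=0$. So the quadratic form $|P_1x|^2$ on $\fr k_2^\perp$ is $\ad(\fr k_2)$-invariant. Its eigenspace for the eigenvalue $1$ is $\fr n_1$, which is thus $\ad(\fr k_2)$-stable. By the Poincar\'e--Birkhoff--Witt theorem, the ideal of $\fr l$ generated by $\fr n_1$ is $U(\fr k_1)U(\fr k_2)\fr n_1\subseteq\fr k_1$. Hence $\fr k_1$ is an ideal of $\fr l$ if $\fr n_1\ne0$, and similarly for $\fr k_2$.

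Assume now that $\fr n_1=\fr n_2=0$, so that $\dim\fr k_1=\dim\fr k_2$. Put $\fr c=\fr k_1\cap\fr k_2$. Differentiating the identity in a direction $v\in\fr c$ gives $\langle v,[P_1x,P_2x]\rangle=0$. The map $x\mapsto(P_1x,P_2x)$ is an isomorphism from $\fr l\cap\fr c^\perp$ onto $(\fr k_1\cap\fr c^\perp)\times(\fr k_2\cap\fr c^\perp)$. It follows that $[\fr c,\fr k_1\cap\fr c^\perp]\subseteq\fr n_1=0$. So $\fr c$ is a proper ideal of $\fr k_1$, and $\fr c=0$.

We finish with a standard argument on factorisations (see \cite{On}). The algebra $\fr l$ is perfect, hence semisimple. For the corresponding compact groups, multiplication $K_1\times K_2\to L$ is a finite covering. So $\pi_3(L)=\mathbb Z^2$, and $\fr l$ has exactly two simple ideals $\fr l_1,\fr l_2$. If $\fr k_1\subseteq\fr l_1$, then $\fr k_2$ projects isomorphically onto $\fr l_2$, and $\fr k_1=\fr l_1$ by dimension. So if neither $\fr k_i$ is an ideal, both project injectively to both ideals. By dimension, both are then graphs of isomorphisms $\fr l_1\to\fr l_2$. Every automorphism of a compact simple Lie algebra has a non-zero fixed vector, so $\fr c\ne0$. This is a contradiction.
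\end{proof}

\begin{prop}\label{assemble}
Suppose that every $B_a|_{\fr k_a}$ is bi-invariant. Then each $\fr k_a$ is simple or one-dimensional, and $B_a$ is a positive multiple of $P_{\fr k_a}$. After merging equal subalgebras and renumbering, (\ref{order}) holds. In particular, $B$ is a Casimir chain.
\end{prop}

\begin{proof}
For a bi-invariant cometric, each simple ideal contributes a Galois-stable space of frequencies. So the first assertions follow from Lemma \ref{reduce}. By Theorem \ref{struct}, Lemma \ref{pair} applies to every pair of distinct $\fr k_a$.

Suppose that $\fr k_b\ne\fr k_a$ normalises $\fr k_a$ and acts non-trivially on it. By \S\ref{normal}, $\fr k_a$ is simple and $P_{\fr k_a}:\fr k_b\to\fr k_a$ is an injective homomorphism. So $\dim\fr k_b\le\dim\fr k_a$. If equality holds, this map is an isomorphism that shortens vectors. The ratio of $\langle\ ,\ \rangle$ to the negative Killing form is then smaller on $\fr k_a$ than on $\fr k_b$. Number the subalgebras by decreasing dimension, and simple ones of equal dimension by increasing ratio. This gives (\ref{order}).
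\end{proof}

\section{Proof of Theorem \ref{two}}\label{sectwo}

Proposition \ref{formula} gives (iii)$\Rightarrow$(ii) and the formula for $\gamma_x$, and (ii)$\Rightarrow$(i) is trivial. For (i)$\Rightarrow$(iii), we first show that the primitive pieces are bi-invariant, and then that the resulting chain has only two levels.

\subsection{Leading terms in representations}\label{lead}
In this subsection and the next, $G$ is semisimple and $B$ is positive definite and trigonometric. For a dominant weight $\pi$, let $\rho_\pi$ be the corresponding irreducible unitary representation, viewed as a matrix with entries in $\cO$. We identify weights with vectors of a Cartan subalgebra $\fr a\subseteq\fr g$, so that $y\in\fr a$ acts on a highest weight vector by $i\langle\pi,y\rangle$.

Fix an order $\xi$. Let $\nu(\pi)$ be the largest degree of an entry of $\rho_\pi$, and let $L_\pi$ be the component of $\rho_\pi$ of that degree. We have $\Delta\rho_\pi=\rho_\pi\Delta_\pi$, where $\Delta_\pi=\sum B_{ij}\rho_\pi(X_i)\rho_\pi(X_j)$ for an orthonormal basis $(X_i)$ of $\fr g$. By (\ref{lap}), $L_\pi\Delta_\pi=q(\nu(\pi))L_\pi$. As $\Delta_\pi$ is Hermitian, we obtain for every non-resonant $x$ that
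\begin{equation}\label{eigen}
\Delta_\pi=q(\nu(\pi))\quad\text{on}\quad\im L_\pi(x)^* .
\end{equation}

\begin{lemma}\label{borel}
Fix a Cartan subalgebra $\fr a$ and a positive system, with $\fr g_\C=\fr n^-\oplus\fr a_\C\oplus\fr n$. Suppose that, for every $\pi$, the highest weight vector $v_\pi$ is an eigenvector of $\Delta_\pi$. Then $B$ preserves $\fr a$ and $\fr n$, and the eigenvalue is $-\langle B\pi,\pi\rangle$ plus a linear function of $\pi$.
\end{lemma}

\begin{proof}
Expand the tensor $B$ in a root basis, with negative root vectors $f_\alpha$. Then
\[
\Delta_\pi v_\pi=\Big(\sum_{\alpha\le\beta}b_{\alpha\beta}f_\alpha f_\beta+\sum_\alpha(\ell_\alpha(\pi)+c_\alpha)f_\alpha-\langle B\pi,\pi\rangle+\ell(\pi)\Big)v_\pi .
\]
Here the $b_{\alpha\beta}$ are the coefficients of the $\fr n^-\otimes\fr n^-$-component of $B$, the linear functions $\ell_\alpha$ describe its $\fr a_\C\otimes\fr n^-$-component, the $c_\alpha$ are constants, and $\ell$ is linear. For $\pi$ far from the walls, the vectors $f_\alpha f_\beta v_\pi$, $f_\alpha v_\pi$, $v_\pi$ are linearly independent. So both components vanish. Their complex conjugates vanish too, because $B$ is real. The lemma follows.
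\end{proof}

\begin{lemma}\label{top}
The map $\nu$ is additive. For almost every $x$ there are a Cartan subalgebra $\fr a$ and a positive system such that $\im L_\pi(x)^*=\C v_\pi$ for all $\pi$. Moreover, $B\fr a=\fr a$ and
\begin{equation}\label{cartan}
\langle B\pi,\pi\rangle=-h(\nu(\pi),\nu(\pi)).
\end{equation}
In particular, $\dim\cV\ge\operatorname{rank}G$.
\end{lemma}

\begin{proof}
Each $L_\pi$ is non-zero and equivariant under left translations. So almost every $x$ is non-resonant and has $L_\pi(x)\ne0$ for all $\pi$. Continue $t\mapsto\Gamma_x(\exp t\xi)$ analytically to $t=-i\sigma$. This gives a curve $g(\sigma)$ in $G_\C$ with
\[
e^{-\sigma\nu(\pi)(\xi)}\rho_\pi(g(\sigma))\to L_\pi(x)\qquad\text{as }\sigma\to+\infty .
\]
Write $g(\sigma)=k(\sigma)\exp(-i\eta(\sigma))k'(\sigma)$, where $k(\sigma),k'(\sigma)\in G$ and $\eta(\sigma)$ lies in a fixed closed Weyl chamber. Taking operator norms, we see that $\langle\pi,\eta(\sigma)\rangle-\sigma\nu(\pi)(\xi)$ converges for every $\pi$. Hence there is a dominant $\eta$ with $\nu(\pi)(\xi)=\langle\pi,\eta\rangle$, and $\eta(\sigma)-\sigma\eta$ converges. As $\xi$ is injective on $\Lambda$, the map $\nu$ is additive.

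Pass to a subsequence along which $k(\sigma)$ converges and $k'(\sigma)\to k'$. Then $\im L_\pi(x)^*$ is the image under $\rho_\pi(k')^{-1}$ of the top eigenspace of $-i\rho_\pi(\eta)$. Conjugate the Cartan subalgebra and the chamber by $k'^{-1}$. Then $v_\pi\in\im L_\pi(x)^*$ for all $\pi$. By (\ref{eigen}) and Lemma \ref{borel}, $B\fr a=\fr a$, and comparison of the quadratic terms gives (\ref{cartan}).

Since $B$ is definite, (\ref{cartan}) shows that the linear extension $\nu:\fr a\to\cV$ is injective. For a root $\alpha$ we have $0\ne\nu(\alpha)\in\Lambda$, so $\langle\alpha,\eta\rangle\ne0$. Thus $\eta$ is regular, and the top eigenspaces are lines.
\end{proof}

\subsection{Primitive two-step cometrics}

\begin{prop}\label{primtwo}
A positive definite primitive $2$-step cometric on a compact semisimple group is bi-invariant.
\end{prop}

\begin{proof}
\emph{Step 1: the second factor can be chosen Galois-equivariantly.} For $\xi\in\fr t$ put $\Omega_\xi=ig^{-1}\partial_\xi g$. This is a finite sum of components $\Omega_{\xi,\lambda}\in\fr g\otimes(\cF'\cap\cF_\lambda)$. For non-resonant $x$, the sum $\Omega_\xi(\zeta)=\sum\Omega_{\xi,\lambda}(x)\zeta(\lambda)$ is the left logarithmic derivative of $\Gamma_x$ at $\zeta$ in the direction $\xi$.

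Let $\Sigma$ be the non-null set of non-resonant $x$ for which $\gamma_x$ has the form (\ref{prod}) with $N=2$. For $x\in\Sigma$, Lemma \ref{orbit} gives
\begin{equation}\label{rot}
\Omega_\xi(\exp\xi')=\Ad(\exp(-\chi_2\xi'))\Omega_\xi(1)\qquad\text{for all }\xi,\xi'\in\fr t .
\end{equation}
So $\chi_2(\fr t)$ normalises the subalgebra $\fr s_x$ generated by all the $\Omega_\xi(\zeta)$. Let $\chi_x$ be the projection of $\chi_2$ to $[\fr s_x,\fr s_x]$. By \S\ref{normal}, $\chi_x$ has abelian image and also satisfies (\ref{rot}). Equivalently,
\begin{equation}\label{system}
[\Omega_{\xi,\lambda}(x),\chi_x\xi']=i\lambda(\xi')\Omega_{\xi,\lambda}(x)\qquad\text{for all }\xi,\xi',\lambda.
\end{equation}
This linear system has only one solution with values in $[\fr s_x,\fr s_x]_\C$. It also shows that the weights of $\chi_x$ on $\fr s_x$ lie in $\Lambda$. So $\chi_x$ integrates to a homomorphism from a finite cover of $T$ to $G$.

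Let $\fr s\subseteq\fr g\otimes\cF'$ be the subalgebra generated over $\cF'$ by the $\Omega_{\xi,\lambda}$. For almost every $x$, evaluation carries bases of $\fr s$ and $[\fr s,\fr s]$ to bases of $(\fr s_x)_\C$ and $[\fr s_x,\fr s_x]_\C$, and it preserves the ranks of the matrices of the system (\ref{system}). Hence the system has a unique solution $\chi:\fr t\to[\fr s,\fr s]$ over $\cF'$, which evaluates to $\chi_x$ at almost every $x\in\Sigma$. By uniqueness, $w(\chi\xi)=\chi(w\xi)$ for all $w\in W$.

\smallskip
\emph{Step 2: $B$ is scalar on a Cartan subalgebra.} Fix an order $\xi$. Take $x\in\Sigma$ outside a null set, with $\fr a$ as in Lemma \ref{top}. By (\ref{rot}), $\Gamma_x(\exp t\xi)=\exp(tX)\exp(tY)$, where $Y=\chi_x\xi$ and $X=\Omega_\xi(1)-Y$. Let $\Pi_c$ and $\Pi'_c$ be the spectral projections of $-i\rho_\pi(X)$ and $-i\rho_\pi(Y)$, and put $p=\nu(\pi)(\xi)$. Then
\[
L_\pi(x)=\sum_c\Pi_{p-c}\Pi'_c,\qquad L_\pi(x)^*L_\pi(x)=\sum_c\Pi'_c\Pi_{p-c}\Pi'_c .
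\]
The last operator commutes with $\rho_\pi(Y)$, and its image is $\C v_\pi$. So $Y$ preserves all highest weight lines, that is, $Y\in\fr a$. Since $\exp(\R\xi)$ is dense in every connected finite cover of $T$, we get $\chi_x(\fr t)\subseteq\fr a$.

Consider the two $\cF'$-valued forms $\langle\chi\cdot,\chi\cdot\rangle$ and $\langle B\chi\cdot,\chi\cdot\rangle$ on $\fr t$. After identifying $\fr a$ with a fixed Cartan subalgebra, there are only countably many possibilities for $\chi_x$, and $B|_{\fr a}$ is determined by (\ref{cartan}). So the two forms take countably many values on a non-null set. Hence they are constant. By Step 1 they are $W$-invariant.

Recall that $\cV^*\subseteq\fr t$ is irreducible. Suppose that the first form vanishes on $\cV^*$. Then $\chi_x\xi_x=0$, so $\gamma_x^{-1}\dot\gamma_x$ is constant. This gives $[x,Bx]=0$ on a non-null set, and $B$ is bi-invariant.

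Otherwise $\chi_x$ is injective on $\cV^*$, and on $\cV^*$ the second form is $b$ times the first, for some $b>0$. By Lemma \ref{top} we then have $\chi_x(\cV^*)=\fr a$ and $B|_{\fr a}=b\,\mathrm{Id}$. The number $b$ does not depend on the order. So, for \emph{every} order,
\begin{equation}\label{conf}
\dim\cV=\operatorname{rank}G,\qquad -h(\nu(\pi),\nu(\pi))=b|\pi|^2 .
\end{equation}

\smallskip
\emph{Step 3: $B$ preserves the root spaces.} Fix one Cartan subalgebra $\fr a$ on which $B=b\,\mathrm{Id}$. For $y\in\fr a$ we have $\gamma_y(t)=\exp(tby)$. For every $x$, the exponents of the matrix coefficients along $\gamma_x$ lie in $i\Lambda(\xi_x)$, by Lemma \ref{minpol}. So $y$ is the image of $\xi_y$ under one of countably many linear maps $\cV^*\to\fr a$. If $y$ is resonant, then $\xi_y$ lies in one of countably many hyperplanes of $\cV^*$. Since $\dim\cV=\dim\fr a$, almost every $y\in\fr a$ is non-resonant.

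Choose any open Weyl chamber of $\fr a$ as the positive one, take a non-resonant $y$ in it, and use the order $\xi=\xi_y$. Define $\eta\in\fr a$ by $\langle\pi,\eta\rangle=\nu(\pi)(\xi)$. By Theorem \ref{quad}(i), the squared norm of $\xi$, for the form dual to $-h$, is $2E(y)=b|y|^2$. Hence $|\eta|=|by|$ by (\ref{conf}).

The number $i\langle\pi,by\rangle$ is an exponent of $\rho_\pi\circ\gamma_y$. So $\langle\pi,by\rangle\le\langle\pi,\eta\rangle$ for all dominant $\pi$. As $by$ is dominant, it follows that $|by|^2\le\langle by,\eta\rangle$, and therefore $\eta=by$. Consequently $L_\pi(y)$ is the orthogonal projection onto $\C v_\pi$. By (\ref{eigen}) and Lemma \ref{borel}, $B$ preserves $\fr n$.

This holds for every chamber, and each root space is an intersection of such algebras $\fr n$. So $B$ acts on each real root plane $\fr g_\alpha\subseteq\fr g$ by a scalar $b_\alpha>0$.

\smallskip
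\emph{Step 4: $b_\alpha=b$.} Let $x=y+w$, with $y\in\fr a$ and $w\in\fr g_\alpha$. Proposition \ref{formula}, applied in the $B$-stable subalgebra $\fr a+\fr g_\alpha$, gives
\[
\gamma_x(t)=\exp(tb_\alpha x)\exp(t(b-b_\alpha)y).
\]
Suppose that $b_\alpha\ne b$ and $[y,w]\neq0$. Consider the curves $\Ad(\gamma_x^{-1})x$ and $\Ad(\gamma_x)y$, and the action of $\gamma_x$ on extreme weight vectors whose weights $\pi$ are orthogonal to $\alpha$. They show that $\Lambda(\xi_x)$ contains
\[
(b-b_\alpha)\langle\alpha,y\rangle,\qquad b_\alpha\big(\langle\alpha,y\rangle^2+|\alpha|^2|w|^2\big)^{1/2},\qquad b\langle\pi,y\rangle\quad(\pi\perp\alpha).
\]
Let $\pi$ run over a basis of $\alpha^\perp$. As $x$ varies, these numbers fill an open subset of $\R^{\dim\fr a+1}$. But they lie in a countable union of linear images of $\cV^*$, which has dimension $\dim\fr a$. This contradiction shows that $B=b\,\mathrm{Id}$.
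\end{proof}

\subsection{The chain has two levels}
We need one more fact about subalgebras.

\begin{lemma}\label{cent}
Let $\fr g$ be simple and let $\fr k\ne0,\fr g$ be a subalgebra. For almost every $x\in\fr g$, the elements $x$ and $P_{\fr k}x$ have trivial common centraliser.
\end{lemma}

\begin{proof}
The condition is Zariski open, so one example suffices. Extend a Cartan subalgebra $\fr a_1$ of $\fr k$ to a Cartan subalgebra $\fr a=\fr a_1\oplus\fr a_2$ of $\fr g$, with $\fr a_2\perp\fr a_1$. Then $\fr a_2\subseteq\fr k^\perp$. Let $\fr z$ be the centraliser of $\fr a_1$ and put $\fr q=\fr k^\perp\cap\fr z^\perp$, so that $\fr z^\perp=(\fr k\cap\fr z^\perp)\oplus\fr q$. Take $x=y_1+y_2+w$, with $y_i\in\fr a_i$ and $w\in\fr q$ generic.

Let $Y$ commute with $y_1$ and with $y_2+w$. Then $Y\in\fr z$. Taking components in $\fr z$ and $\fr z^\perp$ gives $[Y,y_2]=[Y,w]=0$, and so $Y\in\fr a$. If $\langle\alpha,Y\rangle\ne0$ for a root $\alpha$, then $\fr g_\alpha\perp w$, hence $\fr g_\alpha\perp\fr q$ by genericity. So either $\fr g_\alpha\subseteq\fr k$ and $\alpha\in\fr a_1$, or $\fr g_\alpha\subseteq\fr z$ and $\alpha\in\fr a_2$.

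Let $\alpha\in\fr a_1$ and $\beta\in\fr a_2$ be two such roots. If $[\fr g_\alpha,\fr g_\beta]\neq0$, then both $\alpha\pm\beta$ are roots. One of them is not orthogonal to $Y$, yet it lies in neither $\fr a_1$ nor $\fr a_2$. So the two families of root planes commute. If $Y\ne0$, together they generate a non-zero ideal, which is $\fr g$. As $\fr g$ is simple, one family is empty. Then $\fr g=\fr k$ or $\fr g=\fr z$, which is impossible.
\end{proof}

We can now prove (i)$\Rightarrow$(iii). Let $G$ be arbitrary, and let $B$ be invertible and $2$-step. By Lemma \ref{reduce} and Propositions \ref{primtwo} and \ref{assemble}, $B=\sum c_aP_a$ is a Casimir chain, where $P_a=P_{\fr k_a}$ and the $\fr k_a$ are distinct. Since $B$ is invertible, $\sum\fr k_a=\fr g$. It suffices to show that those $\fr k_a$ which are not ideals of $\fr g$ commute with each other. Indeed, we may then take their sum as $\fr k$, the corresponding terms as $B''$, and the other terms as $B'$.

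Suppose, on the contrary, that $\fr k_b$ is not an ideal and that $[\fr k_b,\fr k_c]\ne0$ for some $c>b$. Then $\fr k_b$ is simple. Let $a$ be minimal with $[\fr k_a,\fr k_b]\ne0$. Since $\fr k_b$ is not an ideal, $a<b$, and $\fr k_a$ is simple. For $a'<a$, the algebra $\fr k_b$ acts trivially on $\fr k_{a'}$, hence so does $[\fr k_b,\fr k_a]$. As $\fr k_a$ is simple, it acts trivially on $\fr k_{a'}$ as well. Thus $\fr k_a$ is an ideal of $\fr g$.

Write $x_j=P_jx$. By (\ref{flow}), the flow of $P_b$ fixes $x_b$ and $x_c$, and it moves $x_a$ by $\Ad(\exp(-tx_b))$. On the other hand, each $x_j$ is one of the $\Omega_\xi$, by (\ref{traj}). Equation (\ref{rot}), which uses only Lemma \ref{orbit}, then shows that all three vectors move by one and the same $\Ad(\exp(-tY))$. So for all $x$ in a non-null set there is $Y\in\fr g$ with
\begin{equation}\label{Y}
[Y,x_b]=[Y,x_c]=[Y-x_b,x_a]=0 .
\end{equation}
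We claim that $u=[x_b,x_c]\in\fr k_b$ vanishes for all $x$.

If $\fr k_b\subseteq\fr k_a$, then $P_aY-x_b$ commutes with $x_a$ and with $x_b=P_bx_a$. By Lemma \ref{cent}, $P_aY=x_b$ outside a null set. Hence $u=P_a[Y,x_c]=0$ on a non-null set, and so everywhere.

If $\fr k_b\not\subseteq\fr k_a$, then $\fr k_a\cap\fr k_b=0$. By (\ref{Y}),
\[
\langle x,P_au\rangle=\langle[x_a,x_b],x_c\rangle=\langle[x_a,Y],x_c\rangle=0 ,
\]
and this polynomial identity extends to all $x$. Adding to $x$ a vector orthogonal to $\fr k_b+\fr k_c$ does not change $u$. So $P_au\in\fr k_b+\fr k_c$, and $P_a[\fr k_b,u]=[\fr k_b,P_au]\subseteq\fr k_a\cap\fr k_b=0$. As $P_a$ is injective on the simple algebra $\fr k_b$, we get $u=0$. This proves the claim.

Let $\phi=P_b|_{\fr k_c}$. By \S\ref{normal}, this is an injective homomorphism, and the claim reads $[P_bx,\phi P_cx]=0$. For $x=v\in\fr k_b$ it gives $[v,\phi\phi^*v]=0$. So $\phi\phi^*$ is a non-zero scalar, and $\phi$ is onto. Since $\fr k_c\ne\fr k_b$, there is then $w\perp\fr k_b$ with $P_cw\ne0$. Taking $x=v+w$ shows that $\phi P_cw$ is a non-zero central element of $\fr k_b$. This contradiction concludes the proof of Theorem \ref{two}.\qed

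\section{Proof of Theorem \ref{rankone}}\label{secone}

Proposition \ref{formula} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. Every semisimple subalgebra of $\fr g$ is a sum of copies of $\fr{su}(2)$. By Lemma \ref{reduce} and Proposition \ref{assemble}, the implication (i)$\Rightarrow$(iii) therefore follows from the next result.

\begin{prop}
A positive definite primitive cometric on $SU(2)^k$ is bi-invariant.
\end{prop}

\begin{proof}
Fix an order. View the components $g_j$ of $g$ and $x_j$ of $x$ as $2\times2$ matrices over $\cR$. Let $\nu_j$ be the degree of $g_j$, and let $L_j$ be its leading component. Since $\det g_j=1$, we have $\nu_j\ge0$. Since $\Delta$ is negative definite on the span of the entries of $g_j$ and $q(0)=0$, we have $\nu_j\neq0$ by (\ref{lap}). So $\nu_j>0$ and $\det L_j=0$. Choose $l$ with $\nu_l$ maximal.

Denote the adjugate of a matrix by $\sharp$. By (\ref{lax}), $(Bx)_j=g_j^\sharp Dg_j$. The component of degree $2\nu_j$ of this matrix is $\nu_jL_j^\sharp L_j=0$. So all entries of $Bx$ have degree less than $2\nu_l$. As $B$ is invertible, the same holds for $x$.

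The matrix $y=g_lx_lg_l^{-1}$ is conserved, so its entries lie in $\cF_0$. The component of degree $2\nu_l$ of $x_l=g_l^\sharp yg_l$ is $L_l^\sharp yL_l$, which must therefore vanish. Hence the line $\im L_l=\ker L_l^\sharp$ is an eigenline of $y$. It follows that the irreducible polynomial $c=-\det x_l$ has a square root in $\cF$. As $G$ is connected, this root lies in $\cF'$.

Thus $\cF'$ is ramified over $\C(\fr g)$ along $c=0$. Let $\operatorname{ord}$ be an extension of the $c$-adic valuation to $\cF'$, and let $w\ne1$ belong to its inertia group. Choose $\lambda_0\in\Lambda$ with $\beta=\lambda_0-w\lambda_0\ne0$. Since $\lambda_0$ is integral over $\C[\fr g]$, we have $\operatorname{ord}\beta>0$.

The function $c$ is a Casimir of the Lie--Poisson bracket. So, in local coordinates $c,t_1,t_2,\dots$ at the generic point of $c=0$, the bracket has regular coefficients and involves only the derivations $\partial/\partial t_j$. These derivations do not decrease $\operatorname{ord}$ on $\cF'$. Indeed, by Abhyankar's lemma the extension becomes unramified after adjoining a root of $c$, and the derivations kill this root. Hence
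\[
\operatorname{ord}\{\beta,u\}\ge\operatorname{ord}\beta+\operatorname{ord}u>\operatorname{ord}u\qquad\text{for all }0\ne u\in\cF'.
\]
By (\ref{ham}), this forces $h(\beta,\lambda)=0$ whenever $\cF'\cap\cF_\lambda\ne0$. These $\lambda$ span a $W$-stable subspace of $\cV$, which is proper because $h$ is non-degenerate. By primitivity it is zero. So $D$ vanishes on $\C[\fr g]$, that is, $[x,Bx]=0$ for all $x$.
\end{proof}

\section{Examples and the remaining case}\label{examples}

\begin{example}
The metrics that \cite{So} constructs on a compact group from a subgroup series have cometrics $\sum c_iP_{\fr h_i}$, with $\fr h_1\supset\fr h_2\supset\cdots$. Splitting each $\fr h_i$ into simple ideals and orthogonal central lines exhibits them as Casimir chains.

The eigenspace condition $[\fr m_i,\fr m_j]\subseteq\fr m_i$, $i<j$, of \cite{So} is not necessary for a given background metric. Take $\fr g=\fr{su}(2)\oplus\fr{su}(2)$ with the Killing metric. Let $\fr k_1,\fr k_2$ be the two factors and let $\fr k_3$ be the diagonal. If $c_1\ne c_2$ and $c_3\ne0$, neither of the two eigenspaces of $\sum c_aP_{\fr k_a}$ is a subalgebra, so the condition fails. Nevertheless this cometric is $2$-step.
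\end{example}

\begin{example}
Consider on $SU(2)^k$ a non-degenerate Heisenberg energy $E=\sum J_{ij}\langle x_i,x_j\rangle$, and suppose that its geodesics are products of one-parameter subgroups. The diagonal $SU(2)$ acts by isometries on the right. It is connected, so it fixes the frequencies and hence preserves each $\fr k_a$. By the proof of Theorem \ref{rankone}, each $\fr k_a$ is simple or one-dimensional. So it is the diagonal subalgebra of a set $S_a$ of factors. Condition (\ref{order}) says that any two of these sets are nested or disjoint. Hence
\[
E=\sum_ac'_a\Big|\sum_{i\in S_a}x_i\Big|^2
\]
for a nested family of sets. Up to multiples of the $|x_i|^2$, these are the partition tree systems solved in \cite{StSc}. They are thus the only non-degenerate Heisenberg energies whose geodesics are products of one-parameter subgroups.
\end{example}

\subsection{The remaining case}
By Theorem \ref{struct}, Lemma \ref{reduce} and Proposition \ref{assemble}, the conclusion of Theorem \ref{rankone} holds for every compact connected group as soon as every positive definite primitive cometric on a compact semisimple group is bi-invariant. Steps 3 and 4 of the proof of Proposition \ref{primtwo} do not use the two-step hypothesis, so it would suffice to prove (\ref{conf}) for such cometrics. Lemma \ref{top} gives the inequality $\dim\cV\ge\operatorname{rank}G$ in general. We have proved (\ref{conf}) only in the two cases treated above.

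\end{document}
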